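\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mk}{\mathrm k}
\newcommand{\bR}{\mathbf R}
\newcommand{\bY}{\mathbf Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\mD}{\mathfrak D}
\newcommand{\bbar}{\overline}
\newcommand{\hhat}{\widehat}
\newcommand{\xto}{\xrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\bR\underline{\operatorname{Hom}}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\PsPerf}{\operatorname{PsPerf}}
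\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Calk}{\operatorname{Calk}}
\newcommand{\Alm}{\operatorname{Alm}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Kar}{\operatorname{Kar}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Tor}{\operatorname{Tor}}
\DeclareMathOperator*{\holim}{holim}

\title[Compactness at infinity]{A compactness criterion for the categorical formal punctured neighborhood of infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simple proof of the following theorem of Efimov. If a DG category $\cB$ is the quotient of a smooth and proper DG category by a subcategory $\cS$, then the category $\Perf_{top}(\hhat{\cB}_{\infty})$ is the Karoubi envelope of the category of singularities of $\cS$. The proof rests on a compactness criterion: an almost $\cB$-module $E$ belongs to $\Perf_{top}(\hhat{\cB}_{\infty})$ if and only if $\Hom(E,-)$ commutes with direct sums of ordinary $\cB$-modules.

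We also reprove, by one application of the Artin--Rees lemma, the geometric result which identifies this category with perfect complexes on the formal punctured neighborhood of the boundary of a smooth compactification.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we give a new proof of the main theorem of \cite{Ef1}. That theorem comes from a geometric question. Let $V$ be a smooth variety over a field $\mk$, with a smooth compactification $X$ and boundary $Z=X-V$. Perfect complexes on the formal punctured neighborhood of $Z$ form the DG category
$$\Perf(\hhat{X}_Z-Z):=\bigl(\Perf(\hhat{X}_Z)/\Perf_Z(X)\bigr)^{\Kar},$$
where $\Kar$ stands for the Karoubi envelope. Can it be recovered from the DG category $\Perf(V)$?

Efimov's answer uses the Calkin categories $\Calk_{\cC}=\Mod_{\cC}/\Perf(\cC)$. An {\it almost $\cB$-module} is a functor $\cB^{op}\to\Calk_{\mk}$. We write $\Alm(\cB)$ for the DG category of almost modules, and $\pi N$ for the almost module underlying an ordinary module $N$. For smooth $\cB$ he constructs a functor $F_{\cB}:\Alm(\cB)\to\Calk_{\cB}^{\Kar}$, recalled in Section \ref{sec:prelim}, and sets
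$$\Perf_{top}(\hhat{\cB}_{\infty}):=\Ker(F_{\cB}).$$
His main theorem computes this kernel from a categorical compactification. If $\cS$ has perfect morphism complexes, put $\bbar{\mD_{sg}}(\cS):=(\PsPerf(\cS)/\Perf(\cS))^{\Kar}$, where $\PsPerf$ denotes pseudo-perfect modules.

\begin{theo}[{\cite[Theorem 3.2]{Ef1}}]\label{th:main}
Let $\cS\xto{\iota}\cA\xto{q}\cB$ be a Morita short exact sequence of DG categories over a field, with $\cA$ smooth and proper. Then $M\mapsto\pi(\iota^*M)$ induces a quasi-equivalence
$$\Phi:\bbar{\mD_{sg}}(\cS)\xto{\sim}\Perf_{top}(\hhat{\cB}_{\infty}).$$
If $\bbar{\cH_{\cS}}:\Perf(\cB)\to\bbar{\mD_{sg}}(\cS)$ is induced by the restriction of scalars $\Perf(\cA)\to\PsPerf(\cS)$, then $\Phi\circ\bbar{\cH_{\cS}}\cong\pi[-1]$ as functors $\Perf(\cB)\to\Alm(\cB)$.
\end{theo}

Our starting point is that $F_{\cB}$ can be removed from the problem. Proposition \ref{prop:criterion} states that
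\begin{equation}\label{eq:criterion}
E\in\Perf_{top}(\hhat{\cB}_{\infty})\iff N\mapsto\Hom(E,\pi N)\text{ commutes with direct sums.}
\end{equation}
This condition involves only morphisms of almost modules, so it can be tested inside $\Alm(\cA)$. Theorem \ref{th:main} then follows from two elementary properties of a functor that commutes with direct sums. Such a functor vanishes if it vanishes on representable modules, which gives full faithfulness. Each of its cohomology classes comes from a perfect module, which gives essential surjectivity.

The original proof realizes both sides as an intersection of two kernels in $\Calk_{\cA}^{\Kar}$. Its final diagram chase is short, but it needs the exactness of $\Calk_{\cS}\to\Calk_{\cA}\to\Calk_{\cB}$, three more functors $G_{\cS}$, $G_{\cA}$, $F_{\cA}$, the fact that the last two are mutually inverse, and the compatibility of these functors with $\iota$ and $q$. We need none of these inputs.

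The return to geometry is provided by the next result.

\begin{theo}[{\cite[Theorem 2.14]{Ef1}}]\label{th:geom}
Let $Z$ be a closed subscheme of a smooth proper $\mk$-scheme $X$, and let $\cS=\Perf_Z(X)$. There is a quasi-equivalence $\PsPerf(\cS)\simeq\Perf(\hhat{X}_Z)$ compatible with the restriction functors from $\Perf(X)$. In particular, $\bbar{\mD_{sg}}(\cS)\simeq\Perf(\hhat{X}_Z-Z)$.
\end{theo}

In \cite{Ef1} this is derived from a theorem on arbitrary noetherian separated schemes, proved by eight lemmas and an appendix on affine formal schemes. We do not reprove that more general theorem. For smooth $X$ two lemmas suffice, with no gluing, compact approximation or algebraization. Together, Theorems \ref{th:main} and \ref{th:geom} answer the opening question (Corollary \ref{cor:geom}).

The two theorems, the functor $\Phi$, and the triangle used to compute $\Phi\circ\bbar{\cH_{\cS}}$ are due to Efimov, as is the use of Hochschild cochains to compute morphisms of almost modules. We have not seen the criterion \eqref{eq:criterion} elsewhere. The way we discard a perfect module in Step 2 of the main proof is modeled on Neeman's proof of the localization theorem \cite{Ne}, and is related to the description of Calkin categories by ind-objects with zero colimit \cite{Ef2}. The passage from $E$ to $E\oplus E[1]$ is Thomason's trick \cite{Th}. Morphisms between algebraizable objects of $\Perf_{top}(\hhat{\cB}_{\infty})$ are studied in \cite{GGV,KS,GG}.

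On the geometric side, the equivalence between complexes supported on $Z$ and complexes on $\hhat{X}_Z$ is known in much greater generality, by Gaitsgory and Rozenblyum \cite[Sections 6, 7]{GR}. We prove the case we need directly. The vanishing of towers of $\Tor$'s that we use goes back to Andr\'e and Quillen, see \cite[Section 1.2]{Mo}. Related descriptions of formal perfect complexes appear in \cite{BS,Ga}.

Section \ref{sec:prelim} collects definitions and standard facts. Theorem \ref{th:geom} is proved in Section \ref{sec:formal}, and Theorem \ref{th:main} in Section \ref{sec:main}; the two proofs are independent. Section \ref{sec:concluding} records two by-products.

\section{Preliminaries on DG categories and almost modules}\label{sec:prelim}

Our general references are \cite{Ke,Dr,To}. The base field $\mk$ is arbitrary. Functors between DG categories are quasi-functors, and their morphisms are taken at the DG level, so that they have cones. Large categories are regarded as small in a larger universe.

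We write $\Mod_{\cC}$ for the DG category of cofibrant right $\cC$-modules. Other modules are tacitly resolved, so that $\Hom$ between modules is derived. The Yoneda embedding is $\bY$, and we put $M^{\vee}=\Hom_{\cC}(M,\cC)$ and $W^*=\Hom_{\mk}(W,\mk)$. The subcategory $\Perf(\cC)$ of compact modules is the thick subcategory generated by the representable ones. A module is {\it pseudo-perfect} if its values are perfect complexes over $\mk$. A DG category is {\it triangulated} if it is pre-triangulated and Karoubi complete.

The category $\cC$ is {\it smooth} if its diagonal bimodule is perfect. Equivalently, the Hochschild cochain functor $C^{\bullet}(\cC^{op},-)=\Hom_{\cC\otimes\cC^{op}}(\cC,-)$ commutes with direct sums. Properness will be used only through the inclusion $\Perf(\cC)\subset\PsPerf(\cC)$.

Call a functor {\it continuous} if it commutes with direct sums. If two terms of an exact triangle of functors are continuous, so is the third. A continuous functor $h:\Mod_{\cC}\to\Mod_{\mk}$ commutes with homotopy colimits, and every module is a filtered homotopy colimit of perfect ones. Hence:
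\begin{itemize}
\item[(C1)] if $h$ vanishes on representable modules, then $h=0$;
\item[(C2)] every class in $H^0h(M)$ comes from $H^0h(P)$ for some morphism $P\to M$ with $P$ perfect.
\end{itemize}

\subsection{Almost modules}

The DG category $\Calk_{\cC}$ has the objects of $\Mod_{\cC}$ and the morphism complexes
\begin{equation}\label{eq:calk}
\Calk_{\cC}(M,N)=\Hom_{\cC}(M,N)/(N\otimes_{\cC}M^{\vee}).
\end{equation}
Since $N$ is cofibrant, $N\otimes_{\cC}M^{\vee}$ embeds into $\Hom_{\cC}(M,N)$ and computes the derived tensor product. Thus \eqref{eq:calk} is Drinfeld's formula \cite{Dr} for morphisms in the quotient $\Mod_{\cC}/\Perf(\cC)$.

The category $\Calk_{\mk}$ is Karoubi complete. Indeed, every complex is homotopy equivalent to its cohomology. If $e$ is an endomorphism of a graded space with $e^2-e$ of finite rank, then $e$ restricts to an actual idempotent on the subspace $\Ker(e^2-e)$, which has finite codimension.

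Put $\Alm(\cC):=\RHom(\cC^{op},\Calk_{\mk})$. By \cite[Theorem 6.1]{To}, this is the full subcategory of $\Mod_{\cC\otimes\Calk_{\mk}}$ formed by the modules $E$ for which every $E(c,-)$ is quasi-isomorphic to a representable module. It is triangulated because $\Calk_{\mk}$ is. The functor $\pi:\Mod_{\cC}\to\Alm(\cC)$ is given by
$$(\pi N)(c,W)=\Calk_{\mk}(W,N(c)).$$
Note that $\pi N$ vanishes at $c$ if and only if the complex $N(c)$ is perfect.

For modules $E,E'$ over a tensor product $\cC\otimes\cT$, adjunction gives
\begin{equation}\label{eq:hoch}
\Hom_{\cC\otimes\cT}(E,E')\cong C^{\bullet}(\cC^{op},\Hom_{\cT}(E,E')).
\end{equation}
So if $\cC$ is smooth, almost modules are compact: $\Alm(\cC)\subset\Perf(\cC\otimes\Calk_{\mk})$. By definition, $F_{\cC}:\Alm(\cC)\to\Perf(\Calk_{\cC})=\Calk_{\cC}^{\Kar}$ is then the extension of scalars along the DG functor
\begin{equation}\label{eq:f}
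\cC\otimes\Calk_{\mk}\to\Calk_{\cC},\qquad (c,W)\mapsto\bY(c)\otimes W.
\end{equation}

\subsection{Short exact sequences}

A sequence $\cS\xto{\iota}\cA\xto{q}\cB$ is {\it Morita short exact} if $\iota$ is quasi-fully-faithful, $q\iota$ is homotopic to zero, and $\cA/\cS\to\cB$ is a Morita equivalence. Upper and lower stars denote extension and restriction of scalars; all these functors are continuous. We use two standard properties of DG quotients \cite{Dr,Tab}.
\begin{itemize}
\item[(Q1)] The functors $\iota^*$ and $q_*$ identify $\Mod_{\cS}$ and $\Mod_{\cB}$ with full subcategories of $\Mod_{\cA}$, and $\Hom_{\cA}(\Mod_{\cS},\Mod_{\cB})=0$. There is a functorial exact triangle
$$\Gamma M\to M\to LM,\qquad \Gamma=\iota^*\iota_*,\quad L=q_*q^*.$$
\item[(Q2)] For a triangulated DG category $\cT$, precomposition with $q$ identifies $\RHom(\cB,\cT)$ with the full subcategory of $\RHom(\cA,\cT)$ formed by the functors that vanish on $\cS$. The same holds for the opposite categories.
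\end{itemize}
In particular, $\Alm(\cB)$ is the full subcategory of $\Alm(\cA)$ formed by the almost modules that vanish on $\cS$, and $\pi$ commutes with the two inclusions $q_*$. If $\cA$ is smooth then so is $\cB$, since its diagonal bimodule is obtained from that of $\cA$ by extension of scalars.

\section{Perfect complexes on the formal neighborhood $\hhat{X}_Z$}\label{sec:formal}

Let $X$, $Z$ and $\cS$ be as in Theorem \ref{th:geom}, and let $\cI$ be the ideal of $Z$. Let $i_n:Z_n\to X$ be the subscheme with structure sheaf $\cO_n=\cO_X/\cI^n$. By definition, $\Perf(\hhat{X}_Z)=\holim_n\Perf(Z_n)$. In this section all functors are derived, and direct images under closed embeddings are omitted from the notation.

Write $\mD(X)$ for the DG derived category of quasi-coherent sheaves, $\mD_Z(X)$ for the subcategory of complexes supported on $Z$, and $\cH_Z$ for the right adjoint of its inclusion. We use the following standard facts.
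\begin{itemize}
\item The categories $\mD(X)$ and $\mD_Z(X)$ are compactly generated by $\Perf(X)$ and $\cS$ \cite[Theorem 6.8]{Ro}. Thus $\mD_Z(X)\simeq\Mod_{\cS}$, and $\cH_Z$ is the restriction of scalars.
\item The category $\Perf(X)=\mD^b_{coh}(X)$ is smooth and proper, and therefore its pseudo-perfect modules are perfect \cite{TV}.
\end{itemize}

Put $\hhat{\mD}=\holim_n\mD(Z_n)$. Its objects are systems $\cM=(\cM_n)$ with identifications $\cO_n\otimes_{\cO_m}\cM_m\cong\cM_n$ for $m\geq n$, and it contains $\Perf(\hhat{X}_Z)$ as a full subcategory. The pullback $\rho:\mD(X)\to\hhat{\mD}$, $\rho\cF=(i_n^*\cF)$, has the right adjoint $\sigma\cM=\holim_n\cM_n$.

\begin{lemma}\label{lem:counit}
The counit $\rho\sigma\cM\to\cM$ is an isomorphism for all $\cM\in\hhat{\mD}$.
\end{lemma}

\begin{proof}
Fix $l$. As $\cO_l$ is perfect on $X$, tensoring with it commutes with homotopy limits. So the $l$-th component of the counit, viewed on $X$, is the homotopy limit over $n\geq l$ of the maps
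$$\cO_l\otimes_{\cO_X}\cM_n\cong(\cO_l\otimes_{\cO_X}\cO_n)\otimes_{\cO_n}\cM_n\to\cO_l\otimes_{\cO_n}\cM_n\cong\cM_l.$$
Their fibers are $T_n\otimes_{\cO_n}\cM_n$, where $T_n=\tau^{<0}(\cO_l\otimes_{\cO_X}\cO_n)\in\mD(Z_n)$. The transition maps between these fibers are obtained by applying $-\otimes_{\cO_m}\cM_m$ to the natural maps $T_m\to T_n$ in $\mD(Z_m)$. By the Milnor sequence, it is enough to show that for each $n$ the map $T_m\to T_n$ is zero for $m\gg n$.

The cohomology sheaves of $T_n$ are $\Tor_j^{\cO_X}(\cO_l,\cO_n)$ with $1\leq j\leq d=\dim X$. On an affine open subset, take a resolution $(P_{\bullet},\partial)$ of $\cO_l$ by free modules of finite rank. A class in $\Tor_j(\cO_l,\cO_m)$ is represented by some $x\in P_j$ with $\partial x\in\cI^mP_{j-1}$. The Artin--Rees lemma gives $\cI^mP_{j-1}\cap\partial P_j\subset\partial(\cI^nP_j)$ for $m\gg n$. Then $x\in\cI^nP_j+\partial P_{j+1}$, so the class dies in $\Tor_j(\cO_l,\cO_n)$. Since $X$ is quasi-compact, $T_m\to T_n$ is zero on all cohomology sheaves for $m\gg n$.

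Finally, a composition of $d$ such maps is zero. Indeed, by induction a composition of $r$ of them factors through the truncation $\tau^{<-r}$ of its target, and $\tau^{<-d}T_n=0$.
\end{proof}

\begin{lemma}\label{lem:detect}
Let $\cF\in\mD_Z(X)\simeq\Mod_{\cS}$.

1) If $\rho\cF=0$, then $\cF=0$.

2) The $\cS$-module $\cF$ is pseudo-perfect if and only if all $i_n^*\cF$ are perfect.
\end{lemma}

\begin{proof}
The category $\cS$ is stable under duality, and it is generated under shifts and cones by the coherent sheaves $\cG$ on $Z_1$. The value of the module $\cF$ on the dual of such a sheaf is
$$\bR\Gamma(X,\cG\otimes_{\cO_X}\cF)\cong\bR\Gamma(Z_1,\cG\otimes_{\cO_1}i_1^*\cF).$$
This complex is zero if $i_1^*\cF$ is zero, and perfect if $i_1^*\cF$ is perfect. We get 1) and one implication of 2).

Now let $\cF$ be pseudo-perfect and $\cG\in\cS$. As observed in \cite{Ef1}, the complex $\Hom(P,\cG\otimes\cF)=\Hom(P\otimes\cG^{\vee},\cF)$ is perfect for every $P\in\Perf(X)$, so $\cG\otimes\cF$ is perfect on $X$. Taking $\cG=\cO_n$ shows that $i_n^*\cF$ has bounded coherent cohomology. Taking $\cG=\mk(x)$ shows that its derived fiber at each closed point $x\in Z$ is bounded. Its minimal free resolution at $x$ is therefore finite, so $i_n^*\cF$ is perfect.
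\end{proof}

\begin{proof}[Proof of Theorem \ref{th:geom}]
The functor $\rho$ annihilates direct images from $X-Z$, so $\rho\cH_Z\cong\rho$. The restriction $\rho:\mD_Z(X)\to\hhat{\mD}$ has the right adjoint $\cH_Z\sigma$, and the counit of this adjunction is invertible by Lemma \ref{lem:counit}. Hence the unit becomes invertible after applying $\rho$, and so it is invertible by Lemma \ref{lem:detect} 1). Thus $\Mod_{\cS}\simeq\hhat{\mD}$. By Lemma \ref{lem:detect} 2), this equivalence identifies $\PsPerf(\cS)$ with $\Perf(\hhat{X}_Z)$. The required compatibility is the isomorphism $\rho\cH_Z\cong\rho$.
\end{proof}

\section{The main theorem}\label{sec:main}

We begin with the compactness criterion.

\begin{prop}\label{prop:criterion}
Let $\cC$ be a smooth DG category and $E\in\Alm(\cC)$. Then $F_{\cC}(E)=0$ if and only if the functor $N\mapsto\Hom(E,\pi N)$ is continuous on $\Mod_{\cC}$.
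\end{prop}

\begin{proof}
For $N\in\Mod_{\cC}$, let $R_N$ be the $\cC\otimes\Calk_{\mk}$-module $(c,W)\mapsto\Calk_{\cC}(\bY(c)\otimes W,N)$. Since $F_{\cC}$ is the extension of scalars along \eqref{eq:f}, we have $\Hom(E,R_N)\cong\Hom(F_{\cC}E,N)$.

The complexes $(\pi N)(c,W)$ and $R_N(c,W)$ are the quotients of the same complex $\Hom_{\mk}(W,N(c))=\Hom_{\cC}(\bY(c)\otimes W,N)$ by the subcomplexes
$$N(c)\otimes W^*\ \subset\ N\otimes_{\cC}(\bY(c)\otimes W)^{\vee}.$$
Both subcomplexes commute with direct sums in $N$. We thus have a functorial surjection $\pi N\to R_N$ whose kernel is continuous in $N$. As $E$ is compact, $\Hom(E,\pi N)$ is continuous in $N$ if and only if $\Hom(F_{\cC}E,N)$ is. The latter functor vanishes on representable modules, which are zero in $\Calk_{\cC}$. By (C1), it is continuous if and only if it is zero, that is, if and only if $F_{\cC}E=0$.
\end{proof}

We need one more computation. If $\cA$ is smooth and $M,N\in\Mod_{\cA}$, then \eqref{eq:hoch} and \eqref{eq:calk} give a functorial exact triangle
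\begin{equation}\label{eq:triangle}
C^{\bullet}(\cA^{op},N\otimes M^*)\to\Hom_{\cA}(M,N)\to\Hom(\pi M,\pi N),
\end{equation}
whose first term is continuous in $N$.

\begin{lemma}\label{lem:embedding}
Let $\cA$ be smooth and proper, and let $\cS\subset\cA$ be any full subcategory, possibly $\cA$ itself. The restriction of $\pi$ to $\Mod_{\cS}\subset\Mod_{\cA}$ induces a quasi-fully-faithful functor $\Calk_{\cS}\to\Alm(\cA)$.
\end{lemma}

\begin{proof}
By properness $\pi$ annihilates perfect modules, so the functor is defined. Fix $M\in\Mod_{\cS}$ and consider the following morphisms of functors of $N\in\Mod_{\cS}$:
$$\Hom_{\cS}(M,N)\to\Calk_{\cS}(M,N)\to\Hom(\pi M,\pi N).$$
The first morphism has a continuous cone by \eqref{eq:calk}, and the composition has a continuous cone by \eqref{eq:triangle}. So the cone of the second morphism is continuous. Its source and target both vanish for representable $N$, so it is an isomorphism by (C1).
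\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We make the identifications (Q1) and (Q2).

{\it Step 1. The functor $\Phi$.} Let $M\in\PsPerf(\cS)$. Then $\pi M$ vanishes on $\cS$, so it lies in $\Alm(\cB)$. For $N\in\Mod_{\cB}$ the middle term of \eqref{eq:triangle} is zero, so $\Hom(\pi M,\pi N)$ is continuous in $N\in\Mod_{\cB}$. By Proposition \ref{prop:criterion}, $\pi M\in\Ker(F_{\cB})$. Since $\Ker(F_{\cB})$ is Karoubi complete, Lemma \ref{lem:embedding} yields a quasi-fully-faithful functor $\Phi:\bbar{\mD_{sg}}(\cS)\to\Ker(F_{\cB})$.

{\it Step 2. Essential surjectivity.} By Lemma \ref{lem:embedding} for the subcategory $\cA$ itself, the objects $\pi M$ with $M\in\Mod_{\cA}$ form a full subcategory of $\Perf(\cA\otimes\Calk_{\mk})$ closed under shifts and cones. It contains the module represented by any pair $(a,W)$: this is $\pi(\bY(a)\otimes W)$, because the complexes $\cA(a',a)$ are perfect. So every almost $\cA$-module is a direct summand of some $\pi M$.

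Take $E\in\Ker(F_{\cB})$ and a split monomorphism $u:E\to\pi M$. By Proposition \ref{prop:criterion}, the functor $h=\Hom(E,\pi L(-))$ is continuous on $\Mod_{\cA}$. By (C2), the class of the composition
$$E\xto{u}\pi M\to\pi LM$$
in $H^0h(M)$ comes from a morphism $P\to M$ with $P$ perfect. Replace $M$ by $\Cone(P\to M)$. This does not change $\pi M$, and it makes the composition zero. Then $u$ factors through $\pi\Gamma M$, so that $\pi\Gamma M\cong E\oplus E'$ for some $E'$.

By Lemma \ref{lem:embedding}, the projector onto $E'$ comes from an endomorphism of $\Gamma M$ in $\Calk_{\cS}$. Its cone is an $\cS$-module $N$ with $\pi N\cong E\oplus E[1]$. This almost module vanishes on $\cS$, which means that $N\in\PsPerf(\cS)$. Hence $E$ is a direct summand of $\Phi(N)$. The source of $\Phi$ is Karoubi complete, so $E$ lies in the essential image.

{\it Step 3. Compatibility.} For $P\in\Perf(\cA)$ we have $\pi P=0$. The triangle in (Q1) therefore gives a functorial isomorphism
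$$\Phi\bbar{\cH_{\cS}}(q^*P)=\pi\Gamma P\cong\pi LP[-1]=\pi(q^*P)[-1].$$
By (Q2) it descends to an isomorphism of functors on $\Perf(\cB)$. The proof is complete.
\end{proof}

\begin{cor}[{\cite[Theorem 3.5]{Ef1}}]\label{cor:geom}
Let $V$ be a smooth variety with a smooth compactification $X$. Put $Z=X-V$ and $\cB=\Perf(V)$. Then
$$\Perf(\hhat{X}_Z-Z)\simeq\Perf_{top}(\hhat{\cB}_{\infty}).$$
In particular, the left-hand side depends only on $V$.
\end{cor}

\begin{proof}
The sequence $\Perf_Z(X)\to\Perf(X)\to\Perf(V)$ is Morita short exact \cite{TT,Ne}, and its middle term is smooth and proper. Apply Theorems \ref{th:geom} and \ref{th:main}.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

1) Let $\cB$ be any smooth DG category and $M\in\Mod_{\cB}$. By Proposition \ref{prop:criterion} and \eqref{eq:triangle}, $\pi M$ lies in $\Perf_{top}(\hhat{\cB}_{\infty})$ if and only if $\Hom_{\cB}(M,-)$ is continuous, that is, if and only if $M$ is perfect. This supports the name {\it perfect almost modules}, given in \cite{Ef1} to the objects of $\Perf_{top}(\hhat{\cB}_{\infty})$.

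2) Lemma \ref{lem:embedding} and Step 1 use properness only through the fact that $\cA(a,s)$ is perfect for $a\in\cA$ and $s\in\cS$. If $\cA$ is smooth and satisfies this weaker condition, we still obtain a quasi-fully-faithful functor $\bbar{\mD_{sg}}(\cS)\to\Perf_{top}(\hhat{\cB}_{\infty})$. Geometrically this is the case of a partial compactification with proper boundary.

\end{document}
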